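\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\ol}{\overline}

\begin{document}

\title{Restriction in program algebra without filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson and Stokes axiomatised the algebras of partial functions for nine signatures that extend domain restriction by intersection, minus, override or update, each with and without composition. We give a short proof of all these results. The compactness theorem supplies a single element such that restriction to it behaves like evaluation at a point. Composition is then represented by right multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For non-empty sets $X$ and $Y$, write $P(X,Y)$ for the set of partial functions from $X$ to $Y$, and $PT(X)$ for $P(X,X)$. We regard a partial function as a total function into $Y_\bot=Y\cup\{\bot\}$, where the new value $\bot$ means ``undefined''. The operations of \emph{domain restriction}~$\circ$, \emph{intersection}~$\cap$, \emph{minus}~$-$, \emph{override}~$\sqcup$ and \emph{update}~$\diamond$ are then computed pointwise from the following operations on $Y_\bot$:
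\begin{gather*}
\alpha\circ\beta=\begin{cases}\beta&\text{if }\alpha\ne\bot,\\ \bot&\text{otherwise,}\end{cases}\qquad
\alpha\cap\beta=\begin{cases}\alpha&\text{if }\alpha=\beta,\\ \bot&\text{otherwise,}\end{cases}\\
\alpha-\beta=\begin{cases}\alpha&\text{if }\beta=\bot,\\ \bot&\text{otherwise,}\end{cases}\qquad
\alpha\sqcup\beta=\begin{cases}\alpha&\text{if }\alpha\ne\bot,\\ \beta&\text{otherwise,}\end{cases}\\
\alpha\diamond\beta=\begin{cases}\alpha&\text{if }\beta=\bot,\\ \alpha\circ\beta&\text{otherwise.}\end{cases}
\end{gather*}
We call $Y_\bot$ the \emph{flat algebra} on $Y$. On $PT(X)$ there is also \emph{composition}, with $fg$ meaning ``first $f$, then $g$''. An \emph{algebra of partial functions} is a subalgebra of $P(X,Y)$ in the signature at hand, with $Y=X$ if composition is present.

The signature $(\circ)$ was axiomatised by Vagner \cite{vagner}, and its extension by composition by Schein \cite{schein}. Minus with override leads to Leech's skew Boolean algebras \cite{leech}; see Berendsen et al.~\cite{BJSV} and Cvetko-Vah, Leech and Spinks \cite{CLS}. Signatures equivalent to $(-,\cap,\sqcup)$ and $(-,\cap)$ were treated by Cirulis \cite{cirulis} and by Borlido and McLean \cite{BM} respectively. Jackson and Stokes \cite[Theorem 4.4 and Corollary 4.5]{JS} then gave finite axiomatisations for nine extensions of $(\circ)$, each with and without composition. That is the result reproved here, as Theorem \ref{thm:main}. Related work includes that of Stokes \cite{stokes} on $(\cap,\sqcup)$, which uses relatively maximal ideals, and that of Lemay and Nester \cite{LN} on override and update in restriction categories. We know of no proof of the whole result other than the original one.

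The proof in \cite{JS} develops a theory of filters and attaches a congruence to each filter. It finds maximally separating filters by Zorn's Lemma, and shows them to be prime in one of three senses, depending on the signature. The algebra acts on the resulting quotients by way of Schein's theory of determinative pairs. Finally, six embedding results reduce the composition-free cases to those with composition.

We avoid this apparatus by working with an element in place of a filter. Given $a\ne b$, restrict both to the domains of other elements, one after another, skipping any restriction that would make them equal. In a finite algebra this produces an element $e$ whose domain behaves like a single point. In general, compactness provides such an $e$ in an extension. The value of $x$ at this point is just $e\circ x$, and $x$ is undefined there exactly when $x\circ e\circ a=x\circ e\circ b$. Equality of values and undefinedness are therefore \emph{equations in an algebra satisfying the axioms}, and the axioms, including the quasiequational ones, apply to them directly. No quotient is formed, and the composition-free cases need no reduction. Compactness is the only result we quote. Some such principle is unavoidable, since the theorem includes Stone's representation of Boolean algebras.

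Several ingredients have a history. Replacing a filter by an infinitesimal element is a standard device of nonstandard analysis; Brunet \cite{brunet}, among others, proves Stone's theorem in this way. Flat algebras occur as subdirect factors in \cite{leech,cirulis}, and McLean \cite{mclean} represents suitable atomic algebras by right multiplication on their atoms. Our closest debt is to \cite{JS}. The alternative in Lemma \ref{lem:point} is the counterpart for elements of their Lemma 3.7, our calculations for intersection and minus correspond to their Lemmas 3.9 and 3.10, and we follow them in treating override and update as definable when minus is present. What is new is the proof: the representation it yields is isomorphic to one of their kind.

Section \ref{sec:axioms} lists the axioms. Section \ref{sec:point} constructs one point, and Section \ref{sec:rep} adds composition and completes the proof. Section \ref{sec:filters}, which the proof does not need, shows that the same argument gives the version for prescribed families of filters, \cite[Theorem 4.3]{JS}. Section \ref{sec:open} notes a limit of the method.

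\section{The axioms}\label{sec:axioms}

The laws below are those of \cite[Section 2]{JS}.

\subsection{Domain restriction and intersection}

Every algebra we consider is a \emph{right normal band} under $\circ$, that is, an idempotent semigroup satisfying $x\circ y\circ z=y\circ x\circ z$. Thus all factors of a $\circ$-product but the last may be permuted, and in particular $y\circ x\circ y=x\circ y$. We use these facts without comment.

Whenever $\cap$ is present, it is required to be a semilattice operation satisfying
\begin{align}
(x\cap y)\circ x&=x\cap y,\tag{I1}\\
x\circ(y\cap z)&=(x\circ y)\cap z.\tag{I2}
\end{align}

\subsection{Intersection with override or update}

The further laws for $(\circ,\cap,\sqcup)$ are
\begin{align}
x\circ(x\sqcup y)&=x,\tag{O1}\\
((x\sqcup y)\cap y)\sqcup x&=x\sqcup y,\tag{O2}\\
(x\sqcup y)\circ z&=(x\circ z)\sqcup(y\circ z).\tag{O3}
\end{align}

\begin{lem}\label{lem:absorb}
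These laws imply $(x\sqcup y)\circ y=y$.
\end{lem}
\begin{proof}
Put $r=x\circ y$. Then $y\cap r=r$ by (I2), while (O3) and (O1) give
$y\sqcup r=(y\sqcup x)\circ y=y\circ(y\sqcup x)\circ y=y$.
So (O2) for the pair $y,r$ reads $r\sqcup y=y$. By (O3), $r\sqcup y=(x\sqcup y)\circ y$.
\end{proof}

The further laws for $(\circ,\cap,\diamond)$ are
\begin{gather}
(x\diamond y)\circ x=x,\tag{U1}\\
x\diamond(x\diamond y)=x\diamond y,\tag{U2}\\
y\circ(x\diamond y)=x\circ y,\tag{U3}\\
(x\cap(x\diamond y))\circ s=(x\cap(x\diamond y))\circ t\ \And\ y\circ s=y\circ t\ \Rightarrow\ x\circ s=x\circ t.\tag{U4}
\end{gather}

\subsection{Adding minus}

Whenever minus is present, we require $x\circ y=y-(y-x)$, so it makes no difference whether $\circ$ is listed in the signature. We also require that $x-x$ have a constant value $0$, that $x\circ0=0\circ x=0$, and that
\begin{gather}
(x-y)\circ x=x-y,\tag{M1}\\
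(x-y)\circ y=0,\tag{M2}\\
(x-y)\circ z=(x\circ z)-y,\tag{M3}\\
s-y=t-y\ \And\ y\circ s=y\circ t\ \Rightarrow\ s=t.\tag{M4}
\end{gather}

We have now given laws for six signatures, which we call \emph{basic}:
\[
(\circ),\quad(\circ,\cap),\quad(\circ,\cap,\sqcup),\quad(\circ,\cap,\diamond),\quad(\circ,-),\quad(\circ,-,\cap).
\]
Four more arise by adding override or update to one of the last two. In these four, the only laws imposed on override are
\begin{equation}
x\circ(x\sqcup y)=x,\qquad (x\sqcup y)-x=y-x,\tag{MO}
\end{equation}
and the only laws imposed on update are
\begin{equation}
\begin{gathered}
(x\diamond y)-x=x-(x\diamond y)=0,\\
((x\diamond y)-y)\circ x=(x\diamond y)-y,\qquad y\circ(x\diamond y)=x\circ y.
\end{gathered}\tag{MU}
\end{equation}

\subsection{Adding composition}

Composition may be added to any of the ten signatures, and a basic signature is still called basic afterwards. Composition is required to be associative and to satisfy
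\begin{align}
(x\circ y)z&=x\circ(yz),\tag{C1}\\
x(y*z)&=(xy)*(xz).\tag{C2}
\end{align}
Here $*$ ranges over the other operations of the signature, except that (C2) is not assumed for $\sqcup$ or $\diamond$ when minus is present. The laws involving only $\circ$ and composition define \emph{1-stacks}.\footnote{The definition of minus-semigroups in the arXiv version of \cite{JS} does not list (C1), but the theorems there concern enriched 1-stacks, which satisfy it. It cannot be omitted: the product $xy=y$ is associative and satisfies (C2), yet gives $0y=y$.}

All the laws are sound. The equations are checked by evaluating at a point. Law (M4) says that functions agreeing both on and off $\dom(y)$ are equal, and (U4) holds because $\dom(x)\subseteq\dom(x\cap(x\diamond y))\cup\dom(y)$.

\section{Restricting to a point}\label{sec:point}

Let $A$ satisfy the laws for a basic signature, and fix $a,b\in A$ with $a\circ b\ne a$.

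We use the compactness theorem in the following standard form (see \cite[Section 4.1]{marker}). If every finite subset of a set of first-order conditions on one unknown, with parameters from $A$, has a solution in $A$, then the whole set has a solution in an elementary extension $B$ of $A$. All we need to know about $B$ is that it contains $A$ as a subalgebra and satisfies the same laws.

\begin{lem}\label{lem:point}
Some elementary extension $B$ of $A$ has an element $e$ such that $a\circ e=e$, $e\circ a\ne e\circ b$, and for every $x\in A$,
\begin{equation}\label{eq:alt}
x\circ e=e\qquad\text{or}\qquad x\circ e\circ a=x\circ e\circ b.
\end{equation}
\end{lem}
\begin{proof}
By compactness it suffices to find $e\in A$ satisfying the first two conditions, together with \eqref{eq:alt} for finitely many given $x$. Start with $e=a$, which satisfies the first two, and take the given $x$ in turn. If $x\circ e\circ a=x\circ e\circ b$, do nothing. Otherwise replace $e$ by $x\circ e$. In either case \eqref{eq:alt} now holds for $x$, and still $e\circ a\ne e\circ b$. Nothing already achieved is lost: since $y\circ x\circ e=x\circ y\circ e$, each of the equations $y\circ e=e$ and $y\circ e\circ a=y\circ e\circ b$ survives the replacement.
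\end{proof}

Fix such $B$ and $e$, and put $p=e\circ a$ and $q=e\circ b$. Call $x\in A$ \emph{live} if $x\circ e=e$, and \emph{dead} otherwise. A live $x$ has $x\circ p=p\ne q=x\circ q$, so by \eqref{eq:alt},
\begin{equation}\label{eq:dead}
x\text{ is dead}\iff x\circ p=x\circ q.
\end{equation}
Let $Y=\{e\circ x\mid x\in A\text{ is live}\}$, and define a map $h$ from $A$ to the flat algebra $Y_\bot$ by
\[
h(x)=\begin{cases}e\circ x&\text{if $x$ is live,}\\ \bot&\text{if $x$ is dead.}\end{cases}
\]
Since $x\circ e=(e\circ x)\circ e$, the element $e\circ x$ determines whether $x$ is live. Hence
\begin{equation}\label{eq:dep}
e\circ x=e\circ y\ \Rightarrow\ h(x)=h(y).
\end{equation}

\begin{pro}\label{pro:h}
The map $h\colon A\to Y_\bot$ preserves every operation other than composition, and $h(a)\ne h(b)$.
\end{pro}
\begin{proof}
As $a$ is live, $h(a)=p$, whereas $h(b)$ is $q$ or $\bot$. Now let $x,y\in A$.

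\emph{Domain restriction.} If $x$ is live, then $e\circ x\circ y=x\circ e\circ y=e\circ y$, so $h(x\circ y)=h(y)$ by \eqref{eq:dep}. If $x$ is dead, then so is $x\circ y$ by \eqref{eq:dead}, because
$x\circ y\circ p=y\circ x\circ p=y\circ x\circ q=x\circ y\circ q$.
We use these two facts freely below.

\emph{Intersection.} Put $m=x\cap y$. If $m$ is live, then $h(x)=h(m)=h(y)$, since $m\circ x=m=m\circ y$ by (I1). Conversely, if $h(x)=h(y)\ne\bot$, then (I2) gives
$e\circ m=(e\circ x)\cap y=(e\circ y)\cap y=e\circ y$,
so $m$ is live by \eqref{eq:dep}.

\emph{Minus.} Put $d=x-y$, and note that $0$ is dead by \eqref{eq:dead}. If $d$ is live, then $h(x)=h(d)$ by (M1) and $h(y)=\bot$ by (M2), as required. It remains to show that if $d$ and $y$ are dead, then so is $x$. In that case $y\circ x$ is dead too, so \eqref{eq:dead} and (M3) give
\[
(x\circ p)-y=d\circ p=d\circ q=(x\circ q)-y,\qquad y\circ x\circ p=y\circ x\circ q.
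\]
Hence $x\circ p=x\circ q$ by (M4).

\emph{Override.} Put $j=x\sqcup y$. If $x$ is live, then $h(j)=h(x)$ by (O1). Let $x$ be dead; we need $h(j)=h(y)$. If $j$ is dead, then so is $y=j\circ y$ (Lemma \ref{lem:absorb}). If $j$ is live, then so is $j\cap y$, because $j=(j\cap y)\sqcup x$ by (O2), and the override of two dead elements is dead by (O3) and \eqref{eq:dead}. Thus $h(j)=h(y)$ by the case of intersection.

\emph{Update.} Put $u=x\diamond y$. If $y$ is live, then $h(u)=h(x\circ y)$ by (U3), as required. Let $y$ be dead; we need $h(u)=h(x)$. If $x$ is dead, then so is $u$, because $x\circ u=u\circ(x\diamond u)=u$ by (U3) and (U2). If $x$ is live, then so is $x\cap u$, by \eqref{eq:dead} and (U4) with $(s,t)=(p,q)$. Thus $h(u)=h(x)$ by the case of intersection.
\end{proof}

\section{The representations}\label{sec:rep}

Proposition \ref{pro:h} separates $a$ from $b$ by partial functions on a one-point set. To accommodate composition, we let $A$ act on the values at that point by right multiplication.

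\begin{pro}\label{pro:phi}
In the setting of Section \ref{sec:point}, suppose that $A$ has composition. Let $X=Y\cup\{\iota\}$, where $\iota$ is a new point. Then
\[
\phi_s(\iota)=h(s),\qquad \phi_s(h(x))=h(xs)\quad(x\text{ live})
\]
defines a homomorphism $s\mapsto\phi_s$ from $A$ to $PT(X)$, and $\phi_a\ne\phi_b$.
\end{pro}
\begin{proof}
By (C1), $e\circ(xs)=(e\circ x)s$, so $\phi_s$ is well defined by \eqref{eq:dep}. The maps $s\mapsto h(s)$ and $s\mapsto h(xs)$ preserve the pointwise operations, by Proposition \ref{pro:h} and (C2). Hence so does $s\mapsto\phi_s$.

If $x$ is dead, then so is $xs=(x\circ x)s=x\circ(xs)$. So with the usual convention $\phi_s(\bot)=\bot$, the formula $\phi_s(h(x))=h(xs)$ holds for every $x\in A$. Therefore
\[
\phi_t(\phi_s(h(x)))=h(xst)=\phi_{st}(h(x)),\qquad \phi_t(\phi_s(\iota))=h(st)=\phi_{st}(\iota),
\]
and composition is preserved. Finally, $\phi_a$ and $\phi_b$ differ at $\iota$.
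\end{proof}

\begin{thm}[Jackson and Stokes \cite{JS}]\label{thm:main}
Consider any of the signatures
\begin{gather*}
(\circ),\quad(\circ,\cap),\quad(\circ,\cap,\sqcup),\quad(\circ,\cap,\diamond),\\
(-),\quad(-,\sqcup),\quad(-,\diamond),\quad(-,\cap),\quad(-,\cap,\sqcup),\quad(-,\cap,\diamond),
\end{gather*}
with or without composition. An algebra $A$ of that signature is isomorphic to an algebra of partial functions if and only if it satisfies the corresponding laws of Section \ref{sec:axioms}.
\end{thm}
\begin{proof}
Soundness was noted in Section \ref{sec:axioms}. Conversely, let $A$ satisfy the laws. A one-element algebra is represented by the empty function, so assume $|A|>1$.

First let the signature be basic. If $a\ne b$, then $a\circ b\ne a$ or $b\circ a\ne b$, since otherwise $a=a\circ a=a\circ b\circ a=b\circ a=b$. So some homomorphism into an algebra of partial functions separates $a$ from $b$: use Proposition \ref{pro:phi} if composition is present and Proposition \ref{pro:h} if it is not. Take one for each pair, on pairwise disjoint sets, and send each element of $A$ to the union of its images. Every operation is computed separately on each of these sets, so this is an embedding.

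In the remaining cases, $A$ has minus together with override or update. Represent the basic reduct obtained by omitting the latter operation, and identify $A$ with its image; then $0=x-x$ is the empty function. The laws (MO) say that $x\sqcup y$ agrees with $x$ on $\dom(x)$ and with $y$ elsewhere. The laws (MU) say that $x\diamond y$ has the same domain as $x$, and that within this domain it agrees with $x$ off $\dom(y)$ and with $y$ on $\dom(y)$. So the omitted operation is correctly represented as well.
\end{proof}

\section{Recovering the filters}\label{sec:filters}

Theorem 4.3 of \cite{JS} specifies the embedding in terms of a family of filters. We show that this form of the result follows too. Let $A$ satisfy the laws for one of the signatures with composition.

A \emph{filter} is a non-empty set $F\subseteq A$, closed under $\circ$, such that $x\in F$ and $y\circ x=x$ imply $y\in F$. Write $x\equiv_F y$ if $f\circ x=f\circ y$ for some $f\in F$. The construction in \cite{JS} uses the $\equiv_F$-classes $\ol{x}$ of members of $F$, together with a class $\ol{1}$ for an adjoined identity. It puts $\phi^F_s(\ol{x})=\ol{xs}$ if $xs\in F$, and leaves $\phi^F_s(\ol{x})$ undefined otherwise.

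Call $F$ \emph{admissible} if its complement $D$ satisfies whichever of the following applies:
\begin{enumerate}
\item[(i)] if minus is present, then $0\in D$, and $y,\,x-y\in D$ implies $x\in D$;
\item[(ii)] for $(\circ,\cap,\sqcup)$, if $x,y\in D$ then $x\sqcup y\in D$;
\item[(iii)] for $(\circ,\cap,\diamond)$, if $y,\,x\cap(x\diamond y)\in D$ then $x\in D$.
\end{enumerate}
In the terminology of \cite{JS}, these are respectively the proper prime, the prime and the weakly prime filters. A family of filters is \emph{separating} if, whenever $a\circ b\ne a$, it has a member $F$ with $a\in F$ and $a\not\equiv_F b$.

\begin{pro}
The admissible filters form a separating family. For every separating family of admissible filters, the disjoint union of the maps $\phi^F$ is an embedding of $A$.
\end{pro}
\begin{proof}
By the last paragraph of the proof of Theorem \ref{thm:main}, we may assume that the signature is basic. In showing that $h$ and $\phi$ are homomorphisms, we used the choice of $e$ only through \eqref{eq:dead}. That criterion served only to show that the set $D$ of dead elements satisfies (i)--(iii), and that $x\in D$ implies $x\circ y\in D$.

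In particular, the live elements of Section \ref{sec:point}, which form a filter because $h$ preserves $\circ$, form an admissible filter. It contains $a$, and $f\circ a=f\circ b$ with $f$ live would give $h(a)=h(b)$. This proves the first assertion.

Now let $F$ be any admissible filter. Its complement has all the properties just listed, the last because $x\circ(x\circ y)=x\circ y$. By compactness, some elementary extension of $A$ has an element $e$ such that, for all $x,y\in A$,
\[
x\circ e=e\iff x\in F,\qquad e\circ x=e\circ y\iff x\equiv_F y.
\]
Indeed, every $e\in F$ satisfies the implications from left to right. Finitely many of their converses are satisfied by any $\circ$-product of members of $F$ whose factors include the relevant $x\in F$ and a witness for each relevant $x\equiv_F y$.

The dead elements for this $e$ are those outside $F$, so the same proofs show that the resulting $\phi$ is a homomorphism. The bijection $e\circ x\mapsto\ol{x}$, $\iota\mapsto\ol{1}$ identifies $\phi$ with $\phi^F$. Finally, a separating family distinguishes any two elements of $A$ at one of the points $\ol{1}$.
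\end{proof}

\section{Open questions}\label{sec:open}

Jackson and Stokes leave open the signature $(\circ,\sqcup)$ with composition, and $(\circ,\diamond)$ with or without it. We do not settle these cases. A variant of \cite[Example 5.9]{JS} shows that Proposition \ref{pro:h} does not extend to $(\circ,\sqcup)$. Let $f,g$ be total functions on $\{1,2\}$ that differ only at $1$, and let $f',g'$ be their restrictions to $\{1\}$. These four functions are closed under $\circ$ and $\sqcup$. For $(a,b)=(f,f')$, the element $e$ must be $f$ or $g$, so $f'$ is dead, and yet $h(f'\sqcup g)=h(f)\ne h(g)$. It would be interesting to know whether further laws allow such values to be identified in a way compatible with right multiplication.

\end{document}
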